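\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ord}{\mathrm{ord}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Similarity of rank one perturbations of the shift]{Similarity of rank one perturbations of the shift and ideals of $H^\infty$}
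\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two ideals of $H^\infty$ are shown to be complete similarity invariants for the perturbations $U+r\otimes\phi$ of the backward shift that satisfy a boundedness condition and whose perturbation determinant is bounded below on the circle. For smooth $r$ we also allow zeros of finite order on the circle, where a third invariant appears. This extends a theorem of Robert, in which $r$ is rational and $\phi$ is fixed. We also decide, with no assumption on the vectors, when there is a similarity that fixes $\phi$. Examples show that the two ideals do not classify arbitrary rank one perturbations.
\end{abstract}

\maketitle

\section{Introduction}

We write $U$ for the backward shift on the Hardy space $H^2$, and $f\otimes g$ for the operator $h\mapsto\langle h,g\rangle f$. Conditions under which a perturbation of the shift is similar to the shift go back to Freeman \cite{freeman}. For rank one perturbations see \cite{nakamura,cassier-timotin,das-sarkar}. Robert showed in \cite{robert1} that many compact perturbations of $U$ are similar to rank one perturbations, and asked in \cite{robert2} when two of the latter are similar. He answered this for $U+r_1\otimes\phi$ and $U+r_2\otimes\phi$ with $r_1,r_2$ rational: the orders of the zeros of certain analytic functions are then complete invariants. We know of no later improvement of that theorem. Here we treat vectors $r_1,r_2$ that are not rational, and we let $\phi$ vary too.

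We need some notation. Let $N^+$ be the Smirnov class of the open disc $\D$, let $P_+\colon L^1(\T)\to N^+$ be the Cauchy projection, and let $P_-=I-P_+$. A \emph{unit} is an invertible element of $H^\infty$. A \emph{pair} $(r,\phi)$ consists of two vectors of $H^2$ with $\phi\neq0$. To a pair we attach the functions
\[
F=\overline{zr},\qquad A=1-zP_+(r\overline\phi),\qquad a=1+P_+(F\phi).
\]
In \cite{robert2}, $A$ and $a$ are called $1-\Gamma_+$ and $1-\Gamma_-$; the first is the perturbation determinant. Given pairs $(r_i,\phi_i)$, $i=1,2$, we put $U_i=U+r_i\otimes\phi_i$ and use the same subscripts for everything attached to them.

Call a pair \emph{admissible} if $A\in H^\infty$ and $h\mapsto\phi P_-(Fh)$ is bounded from $H^2$ to $L^2$. This says exactly that the intertwiner $I-K_r$ of \cite{robert2} is bounded. It holds if $r$, $\phi$ and $A$ are bounded. It holds for every $\phi$ if $r$ is H\"older continuous with exponent greater than $1/2$. Call an admissible pair \emph{regular} if $|A|$ is essentially bounded below on $\T$.

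Let $\cL_\phi$ be the space of those $E\in L^2$ for which $h\mapsto\phi P_-(Eh)$ is bounded on $L^2$. Membership in $\cL_\phi$ is a two weight inequality for the Hilbert transform; see \cite{lacey} for its characterization. For an admissible pair, let $\cJ$ be the ideal of $H^\infty$ generated by
\[
\{a+\phi k\mid k\in H^2,\ F+k\in\cL_\phi\}.
\]
We will see that this is a nonempty set of bounded functions. For a regular pair with $r,\phi\in H^\infty$ we simply have $\cJ=aH^\infty+\phi H^\infty$.

\begin{theorem}\label{main}
For regular pairs $(r_1,\phi_1)$ and $(r_2,\phi_2)$ the following are equivalent:
\begin{enumerate}[(i)]
\item $U_1$ and $U_2$ are similar.
\item $A_1H^\infty=A_2H^\infty$ and $\cJ_1=\cJ_2$.
\end{enumerate}
\end{theorem}

If $r$ is smooth then $A$ is smooth on $\overline\D$, and we can allow it to vanish on the circle.

\begin{theorem}\label{smooth}
Let $(r_1,\phi_1)$ and $(r_2,\phi_2)$ be pairs with $r_1,r_2\in C^\infty(\T)$. Suppose that $A_1$ and $A_2$ have no zeros of infinite order. Then $U_1$ and $U_2$ are similar if and only if
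\begin{enumerate}[(a)]
\item $\ord_wA_1=\ord_wA_2$ for $|w|\leq1$,
\item $\min(\ord_w\phi_1,\ord_wa_1)=\min(\ord_w\phi_2,\ord_wa_2)$ for $|w|<1$, and
\item $\phi_2-u\phi_1\in pH^2$ for some unit $u$, where $p=\prod_{|w|=1}(z-w)^{\ord_wA_1}$.
\end{enumerate}
\end{theorem}

Robert's theorem is the case where $r_1,r_2$ are rational and $\phi_1=\phi_2$, so that (c) is vacuous. The assumption on the zeros is automatic if $\widehat{r_i}(n)=O(e^{-c\sqrt n})$ for some $c>0$. So his criterion holds word for word in that class, and the exponent $1/2$ is best possible (Proposition \ref{gevrey}).

The adjoints of the similarities constructed in \cite{robert2} fix $\phi$. For similarities of this kind we need no hypothesis.

\begin{theorem}\label{fixing}
For arbitrary pairs $(r_1,\phi)$ and $(r_2,\phi)$ the following are equivalent:
\begin{enumerate}[(i)]
\item There is an invertible operator $X$ with $XU_1^*=U_2^*X$ and $X\phi=\phi$.
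\item There are units $u,v$ with $A_1=uA_2$, $a_1-va_2\in\phi N^+$, and $v-\overline u\in\phi\cL_\phi$.
\end{enumerate}
\end{theorem}

One would like to delete the lower bound on $|A|$ from Theorem \ref{main}. Theorem \ref{holder} does so for a class of H\"older continuous $r_i$. In general, however, both implications then fail (Examples \ref{notnecessary} and \ref{notsufficient}). We do not obtain a classification of completely arbitrary pairs.

Section \ref{intertwiners} describes the intertwiners between two arbitrary rank one perturbations. Section \ref{circle} extends Robert's circle composition from rational to admissible vectors, by means of a weighted Nehari theorem and Treil's theorem on the stable rank of $H^\infty$. Theorem \ref{main} is proved in Sections \ref{necessity} and \ref{sufficiency}. The main step shows that a regular $U_i^*$ is similar to the direct sum of a Sz.-Nagy--Foia\c s model contraction and the inverse of a contraction. For contractions, the link between similarity and corona problems is classical \cite{nagy-foias}; see also \cite{gamal}. The last two sections contain the proof of Theorem \ref{smooth} and the examples.

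\section{Intertwiners}\label{intertwiners}

We work with $S=U^*$ and $T=(U+r\otimes\phi)^*=S+\phi\otimes r$. Put $H^2_-=L^2\ominus H^2$. Unmarked norms of functions are $L^2$ norms, and unmarked integrals are with respect to normalized Lebesgue measure on $\T$. We freely use that $N^+\cap L^q=H^q$ and that $P_\pm$ are of weak type $(1,1)$. In particular, $P_\pm$ turn $L^1$ convergence into convergence in measure.

For $|\lambda|>1$ let $R_\lambda=(\lambda-S)^{-1}$. For $h\in H^2$ we have
\begin{equation}\label{small}
\epsilon_h(\lambda):=(|\lambda|-1)\|R_\lambda h\|\to0\quad\text{uniformly as }|\lambda|\to1,
\end{equation}
because this is clear for bounded $h$, and $\epsilon_h\leq\|h\|$.

By a \emph{symbol} of $g\in H^2$ we mean any $G\in\overline{zg}+H^2$. For $h\in H^2$, the function $P_-(Gh)$ is independent of the choice of $G$. It is the boundary function of $\lambda\mapsto\langle R_\lambda h,g\rangle$, with which we identify it. Moreover,
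\begin{equation}\label{shift}
P_\pm(Gzh)=zP_\pm(Gh)\pm\langle h,g\rangle.
\end{equation}
Given a pair $(r,\phi)$ and a symbol $E$ of $r$, put
\[
b=\overline A=1-P_-(E\phi),\qquad \alpha=1+P_+(E\phi)=b+E\phi=a+(E-F)\phi.
\]
Since $A(0)=1$, we have $b\neq0$ a.e. Define $W\colon H^2\to N^+$ by
\[
Wh=bh+\phi P_-(Eh)=\alpha h-\phi P_+(Eh).
\]
For rational $r$ this is the operator $I-K_r^*$ of \cite{robert2}. From the definitions and \eqref{shift},
\begin{equation}\label{W}
W\phi=\phi,\qquad zW-WS=\phi\otimes r,\qquad WT=zW.
\end{equation}

\begin{lemma}\label{commutator}
Let $X$ be a bounded operator on $H^2$ with $SX-XS=\sum_{j=1}^N\psi_j\otimes g_j$, and let $G_j$ be a symbol of $g_j$. Then there is $\mu\in L^\infty$ such that $Xh=\mu h+\sum_j\psi_jP_-(G_jh)$ for all $h\in H^2$.
\end{lemma}

\begin{proof}
By \eqref{shift}, the map $h\mapsto Xh-\sum_j\psi_jP_-(G_jh)$ commutes with multiplication by $z$. It is continuous in measure, so it is multiplication by a function $\mu$. If $h$ is a polynomial then $P_-(G_jz^nh)\to0$ in $L^2$, so $|X(z^nh)|\to|\mu h|$ in measure. Fatou's lemma gives $\|\mu h\|\leq\|X\|\|h\|$. Hence $\mu$ is bounded.
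\end{proof}

Together with \eqref{W}, this shows that $W$ is a bounded operator on $H^2$ if and only if the pair is admissible.

\begin{proposition}\label{structure}
Let $(r_1,\phi_1)$, $(r_2,\phi_2)$ be arbitrary pairs, and let $X$ be bounded with $XT_1=T_2X$. Let $E_1,E_2,G$ be symbols of $r_1,r_2,X^*r_2$. Put $\psi=X\phi_1$ and $\nu=P_-(E_2\psi)$.
\begin{enumerate}[(i)]
\item There is $\mu\in L^\infty$ such that, with $m=\mu b_2/b_1$, we have for all $h\in H^2$
\begin{align}
Xh&=\mu h+\psi P_-(E_1h)-\phi_2P_-(Gh),\label{X}\\
P_-(E_2Xh)&=\nu P_-(E_1h)+b_2P_-(Gh),\label{EX}\\
W_2Xh&=mW_1h.\label{WX}
\end{align}
\item The functions $c=\mu+\psi E_1-\phi_2G$ and $\kappa=E_2c-\nu E_1-b_2G$ belong to $N^+$, and
\begin{equation}\label{bezout}
m\alpha_1=c\alpha_2-\kappa\phi_2.
\end{equation}
\item If $X$ is invertible, then $1/\mu\in L^\infty$, and both $m$ and $A_1/A_2$ are outer functions.
\end{enumerate}
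\end{proposition}

\begin{proof}
(i) We have $SX-XS=\psi\otimes r_1-\phi_2\otimes X^*r_2$, so Lemma \ref{commutator} gives \eqref{X}. To get \eqref{EX}, apply the identity
\begin{equation}\label{resolvent}
R_\lambda X=XR_\lambda+R_\lambda(SX-XS)R_\lambda
\end{equation}
to $h$ and take the inner product with $r_2$. Since $W_2\psi=b_2\psi+\nu\phi_2$, the two formulas give $W_2Xh=\mu b_2h+(W_2\psi)P_-(E_1h)$. Setting $h=\phi_1$ we find $W_2\psi=m\phi_1$, and \eqref{WX} follows.

(ii) We compute $c\alpha_2-\kappa\phi_2=\mu b_2+(W_2\psi)E_1=m\alpha_1$. Put $e=P_+(E_2\psi)$ and
\[
\xi_i(h)=\begin{pmatrix}h\\P_+(E_ih)\end{pmatrix},\qquad
\theta_i=\begin{pmatrix}\phi_i\\\alpha_i\end{pmatrix},\qquad
M=\begin{pmatrix}c&-\psi\\\kappa&-e\end{pmatrix}.
\]
Substituting $P_-=I-P_+$ in \eqref{X} and \eqref{EX}, we obtain
\begin{equation}\label{matrix}
\xi_2(Xh)=M\xi_1(h)+P_+(Gh)\theta_2.
\end{equation}
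The case $h=1$ shows that $c,\kappa\in N^+$.

(iii) By \eqref{WX}, the function that plays the role of $m$ for $X^{-1}$ is $1/m$. So the one that plays the role of $\mu$ is $1/\mu$, which is therefore bounded. By symmetry, it remains to show that $A_1/A_2$ and $1/m$ lie in $N^+$.

Taking $h=\phi_1$ and $h=h_0:=X^{-1}\phi_2$ in \eqref{EX}, we get
\begin{equation}\label{nu}
\nu b_1=b_2P_-(G\phi_1),\qquad 1=\nu P_-(E_1h_0)+b_2\bigl(1+P_-(Gh_0)\bigr).
\end{equation}
Multiply the second identity by $b_1/b_2$ and use the first. This gives $b_1/b_2\in\overline{N^+}$.

Next, the $2\times2$ minors of the $2\times3$ matrix $(M\ \theta_2)$ lie in $mN^+$. Indeed, two of them are $m\alpha_1$ and $-W_2\psi=-m\phi_1$. For the third, \eqref{matrix} with $h=\phi_1$ gives $M\theta_1=-P_+(G\phi_1)\theta_2$, whence $\det M=-mP_+(G\phi_1)$ by Cramer's rule. As $X$ is onto, \eqref{matrix} shows that the $N^+$-span of the three columns contains $\theta_2-\xi_2(\phi_2)=(0,1)^t$ and $\xi_2(1)=(1,*)^t$. So the matrix has a right inverse over $N^+$. The Cauchy--Binet formula now gives $1\in mN^+$.
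\end{proof}

\section{The circle group}\label{circle}

Fix $\phi$ and write $\cL=\cL_\phi$. This space is solid: if $E\in\cL$ and $|E'|\leq|E|$, then $E'\in\cL$. If $h\mapsto\phi P_-(Eh)$ has norm at most $C$ on $L^2$, then
\begin{equation}\label{sup}
\|\phi E\|_\infty\leq C.
\end{equation}
This follows from Fatou's lemma, since $z^nP_-(E\overline z^nh)\to Eh$ in $L^2$ for bounded $h$. Hence $h\mapsto\phi P_+(Eh)$ is bounded too. By transposition, so are the maps $h\mapsto EP_\pm(\phi h)$.

The next result is a weighted Nehari theorem. We prove it by Parrott's method \cite{parrott}. His lemma says that if the second row and the second column of a $2\times2$ operator matrix are contractions, then the remaining entry can be chosen to make the matrix a contraction.

\begin{proposition}\label{nehari}
Let $F\in L^2$ satisfy $\|\phi P_-(Fh)\|\leq C\|h\|$ for all $h\in H^2$. Then some $E\in F+H^2$ satisfies the same inequality for all $h\in L^2$.
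\end{proposition}

\begin{proof}
We may assume that $C=1$ and $F\in H^2_-$. Starting from $F_0=F$, we choose constants $c_n$ such that, with $F_{n+1}=F_n+c_nz^n$, each $F_n$ satisfies the inequality on $\overline z^nH^2$. Suppose that $F_n$ has been found. For $h\in\overline z^{n+1}H^2$,
\[
\phi P_-(F_{n+1}h)=\phi P_-(F_nh)+c_n\widehat h(-n-1)\,\overline z\phi.
\]
View this as an operator from $\C\overline z^{n+1}\oplus\overline z^nH^2$ to $\C\overline z\phi\oplus(\overline z\phi)^\perp$. Its second column is a contraction by assumption. So is its second row, because $P_-(F_nh)\in\overline zP_-(F_nzh)+\C\overline z$. The remaining entry is controlled by $c_n$, and Parrott's lemma completes the step.

Let $\phi_o$ be the outer factor of $\phi$, and take $h=\overline{zF_n}\in\overline z^nH^2$. The function $\phi_o\overline{zP_-(F_nh)}$ lies in $H^2$, has norm at most $\|F_n\|$, and takes the value $\phi_o(0)\|F_n\|^2$ at $0$. So $\|F_n\|\leq1/|\phi_o(0)|$, and $F_n$ converges in $L^2$ to some $E$. As $E-F_n\in z^nH^2$, the inequality for $E$ holds on every $\overline z^nH^2$. By Fatou's lemma it holds on $L^2$.
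\end{proof}

Taking $F=\overline z$, we see that $\cL$ contains an outer function $\kappa_0$. By \eqref{sup},
\[
\cM:=\phi(\cL\cap H^2)=\phi\cL\cap\phi N^+
\]
is an ideal of $H^\infty$. If $(r,\phi)$ is admissible, then $r$ has a symbol $E\in\cL$. For any such $E$ we have $\alpha=b+\phi E\in H^\infty$ and
\[
\cJ=\alpha H^\infty+\cM.
\]

\begin{lemma}\label{boundedideal}
Suppose that $\phi$, $A$ and a symbol $E$ of $r$ are bounded, and that $|A|+|\phi|\geq\delta>0$ a.e.\ on $\T$. Then $\cJ=\alpha H^\infty+\phi H^\infty$.
\end{lemma}

\begin{proof}
One inclusion follows from $L^\infty\subseteq\cL$. For the other, let $\kappa\in\cL\cap H^2$. Put $G=\kappa/b$ where $|b|\geq\delta/2$, and $G=0$ elsewhere. Then $G\in\cL$, and $\ell=\kappa-bG$ is bounded by \eqref{sup}. For a polynomial $h$,
\[
E\phi P_+(Gh)=\alpha P_+(Gh)-\kappa h+\ell h+bP_-(Gh).
\]
Applying $P_-$ gives $\|bP_-(Gh)\|\lesssim\|h\|$. Also $\|\phi P_-(Gh)\|\lesssim\|h\|$, so $\|P_-(Gh)\|\lesssim\|h\|$. By Nehari's theorem, $G=G_0+k$ with $G_0\in L^\infty$ and $k\in H^2$. Then $\phi k$ and $\kappa-\alpha k=\ell+bG_0-E\phi k$ lie in $H^\infty$, and $\phi\kappa=\alpha(\phi k)+\phi(\kappa-\alpha k)$.
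\end{proof}

Treil \cite{treil} proved that $H^\infty$ has stable rank one, and this property passes to matrix rings \cite{vaserstein}. We use it in the following form:
\begin{equation}\label{treil}
\text{for $x,y\in M_n(H^\infty)$ there is $s\in M_n(H^\infty)$ such that $x+s(1-yx)$ is invertible.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{fixing}]
A subscript $t$ will refer to the pair $(t,\phi)$. If $(t,\phi)$ is admissible and $r\in H^2$, put $r\circ t=t+W_t^*r$. For rational vectors this is the circle composition of \cite{robert2}. By \eqref{W}, $W_tT_{r\circ t}=T_rW_t$. In Proposition \ref{structure} this intertwiner has $\mu=b_t$, and \eqref{WX} with $h=\phi$ gives $m=1$. Since $W_rh\equiv a_rh$ modulo $\phi N^+$, we obtain
\begin{equation}\label{product}
W_{r\circ t}=W_rW_t,\qquad b_{r\circ t}=b_rb_t,\qquad a_{r\circ t}\equiv a_ra_t\pmod{\phi N^+}.
\end{equation}
Note also that $r$ is determined by $b_r$ and the class of $a_r$ modulo $\phi N^+$. Indeed, $F_r=(a_r-b_r)/\phi$ and $H^2_-\cap N^+=\{0\}$.

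(ii) $\Rightarrow$ (i). The function $(v-\overline u)/\phi\in\cL$ is a symbol of some $t\in H^2$. Since $u(0)=1$, we have $b_t=\overline u$ and $\alpha_t=v$, and $(t,\phi)$ is admissible. Likewise $1/v-1/\overline u\in\phi\cL$ gives an admissible $(t',\phi)$ with $b_{t'}=1/\overline u$ and $\alpha_{t'}=1/v$. By \eqref{product}, $t\circ t'=t'\circ t=0$ and $r_2\circ t=r_1$. So $X=W_t$ is invertible and has the required properties.

(i) $\Rightarrow$ (ii). We have $SX-XS=\phi\otimes t$ with $t=r_1-X^*r_2$. Lemma \ref{commutator} and $X\phi=\phi$ give $X=W_t$. So $(t,\phi)$ is admissible and $r_1=r_2\circ t$. Likewise $X^{-1}=W_{t'}$. Then $W_{t\circ t'}=I$, so $t\circ t'=0$. Choose symbols of $t$ and $t'$ in $\cL$. By \eqref{product}, $b_tb_{t'}=1$ and $1-\alpha_{t'}\alpha_t\in\phi\cL\cap\phi N^+=\cM$. By \eqref{treil} there is a unit $v\in\alpha_t+\cM$. Then (ii) holds with $u=A_t$.
\end{proof}

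\begin{corollary}\label{criterion}
Let $(r_1,\phi)$, $(r_2,\phi)$ be pairs with $A_1=uA_2$ for a unit $u$. Let $p$ be a polynomial whose roots, if any, lie on $\T$. Suppose that $b_i/p$ is bounded and that $r_i$ has a symbol $E_i\in p\cL$, so that $\alpha_i/p\in H^\infty$. Put $\cI_i=(\alpha_i/p)H^\infty+\cM$. If $\cI_1=\cI_2$, and $|b_2/p|+|\phi E_0|$ is bounded below for some $E_0\in\cL$, then $U_1$ and $U_2$ are similar.
\end{corollary}

\begin{proof}
Choose $x,y\in H^\infty$ with $\alpha_1/p\equiv x\alpha_2/p$ and $\alpha_2/p\equiv y\alpha_1/p$ modulo $\cM$. Then $(1-yx)\alpha_2/p\in\cM$, so \eqref{treil} gives a unit $v$ with $(\alpha_1-v\alpha_2)/p\in\cM$. Since $(\alpha_i-b_i)/p\in\phi\cL$, it follows that $(v-\overline u)b_2/p\in\phi\cL$. Also $(v-\overline u)\phi E_0\in\phi\cL$. By solidity, $v-\overline u\in\phi\cL$, and Theorem \ref{fixing} applies.
\end{proof}

\section{Proof of (i) implies (ii)}\label{necessity}

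We first describe $\cJ$ in terms of the operator $T$.

\begin{lemma}\label{intrinsic}
For a regular pair, $\cJ=\{WY1\mid Y\text{ is bounded on }H^2,\ YS=TY\}$.
\end{lemma}

\begin{proof}
Fix a symbol $E\in\cL$ of $r$. Given $Y$, apply Proposition \ref{structure} with $r_1=0$, $E_1=0$ and $E_2=E$. By \eqref{X} and Proposition \ref{nehari} we may take $G\in\cL$. Then $c\in H^\infty$ and $\kappa\in\cL\cap H^2$, so $WY1=m=c\alpha-\kappa\phi\in\cJ$.

Conversely, let $c\in H^\infty$ and $\kappa\in\cL\cap H^2$. Then $G=(Ec-\kappa)/b\in\cL$, so $Yh=ch+\phi P_+(Gh)$ defines a bounded operator on $H^2$. For a polynomial $h$,
\[
EYh=\bigl(\kappa h+\alpha P_+(Gh)\bigr)+bP_-(Gh),
\]
with summands in $H^2$ and $H^2_-$. Comparing the coefficients of $\overline z$ gives $\langle Yh,r\rangle=\widehat{Gh}(-1)$. So $YS=TY$ by \eqref{shift}. Finally, $WY1=\alpha Y1-\phi P_+(EY1)=c\alpha-\kappa\phi$.
\end{proof}

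\begin{proof}[Proof of Theorem \ref{main} (i) $\Rightarrow$ (ii)]
Let $X$ be invertible with $XT_1=T_2X$. By Proposition \ref{structure} (iii), $A_1/A_2$ and $m$ are outer functions whose moduli are bounded above and below. So they are units. Lemma \ref{intrinsic} and \eqref{WX} give $\cJ_1=m\cJ_1\subseteq\cJ_2$. The reverse inclusion follows by symmetry.
\end{proof}

For H\"older continuous vectors and a common $\phi$, this implication needs no assumption on the zeros of $A_i$.

\begin{theorem}\label{holder}
Let $\phi_1=\phi_2=\phi$, and let $r_1,r_2$ be H\"older continuous with exponent greater than $1/2$. Then the pairs are admissible, and (i) $\Rightarrow$ (ii) holds in Theorem \ref{main}. The converse holds if $\phi\in H^\infty$ and $|A_2|+|\phi|$ is essentially bounded below on $\T$.
\end{theorem}

\begin{proof}
With $w=1/\overline\lambda$ we have $R_\lambda^*r_i=w(zr_i-wr_i(w))/(z-w)$. These vectors are bounded in $H^2$, since $r_i$ satisfies the H\"older condition on $\overline\D$. Thus
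\begin{equation}\label{hankelsup}
|\langle R_\lambda h,r_i\rangle|\lesssim\|h\|\qquad(|\lambda|>1,\ h\in H^2).
\end{equation}
So $(r_i,\phi_0)$ is admissible for every nonzero $\phi_0\in H^2$. The converse assertion is Corollary \ref{criterion} with $p=1$ and $E_0=1$.

Now let $X$ be invertible with $XT_1=T_2X$, and use the notation of Proposition \ref{structure}. By \eqref{hankelsup}, $b_1$, $b_2$ and $\nu$ are bounded in $|\lambda|>1$. By \eqref{resolvent} and \eqref{nu},
\[
b_2(\lambda)XR_\lambda\phi=b_1(\lambda)\bigl(b_2(\lambda)R_\lambda\psi+\nu(\lambda)R_\lambda\phi\bigr).
\]
Write $\epsilon=\epsilon_\phi$. As $X$ is bounded below, there is $C$ such that $|b_2|\epsilon\leq C|b_1|(|b_2|\epsilon_\psi+\epsilon)$. By \eqref{hankelsup} and the resolvent identity, we may also assume that
\begin{equation}\label{oscillation}
|b_i(\lambda)-b_i(\lambda')|\leq C\epsilon(\lambda)\quad\text{if }\arg\lambda'=\arg\lambda\text{ and }1<|\lambda'|\leq|\lambda|.
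\end{equation}
By \eqref{small} there is $\tau>1$ such that $2C(C+1)\epsilon_\psi\leq1$ for $1<|\lambda|\leq\tau$. In this annulus,
\begin{equation}\label{implication}
|b_1|\leq(C+1)\epsilon\quad\Longrightarrow\quad|b_2|\leq2C|b_1|.
\end{equation}

Take $\lambda'$ in the annulus and put $d=|b_1(\lambda')|$. We claim that $|b_2(\lambda')|\lesssim d$. This follows from \eqref{implication} if $d\leq\epsilon(\lambda')$. It follows from the boundedness of $b_2$ if $d\geq\min_{|\lambda|=\tau}\epsilon(\lambda)$. In the remaining case the annulus contains a point $\lambda$, further out on the same ray, with $\epsilon(\lambda)=d$. Then $|b_1(\lambda)|\leq(C+1)d$ by \eqref{oscillation}. So \eqref{implication} and \eqref{oscillation} give $|b_2(\lambda')|\leq2C(C+1)d+Cd$, proving the claim. By symmetry $|b_1|\asymp|b_2|$ on $\T$. Hence $A_1/A_2$ and $m$ are units, by Proposition \ref{structure} (iii).

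Let $\phi_0$ be outer with $|\phi_0|=|\phi|+|\psi|$, and choose $E_1\in\cL_{\phi_0}\subseteq\cL$ and $E_2\in\cL$. By \eqref{X}, \eqref{hankelsup} and Proposition \ref{nehari}, we can choose $G\in\cL$. Then $c\in H^\infty$ and $\kappa\in\cL\cap H^2$. So $\alpha_1\in\cJ_2$ by \eqref{bezout}. Thus $\cJ_1\subseteq\cJ_2$, and symmetry finishes the proof.
\end{proof}

\section{Proof of (ii) implies (i)}\label{sufficiency}

Fix a regular pair $(r,\phi)$ and a symbol $E\in\cL$ of $r$. Adding a suitable multiple of $\kappa_0$, we may assume that $E\neq0$ a.e. For $w\in\D$ let $\omega_w$ be the harmonic measure, and put $\langle f\rangle_w=\int f\,d\omega_w$. We have the well known inequality
\begin{equation}\label{A2}
\langle|\phi|^2\rangle_w\langle|E|^2\rangle_w\lesssim1.
\end{equation}
Indeed, if $B$ is the Blaschke factor at $w$, the left side is the squared norm of the rank one operator $h\mapsto\phi(P_+-BP_+\overline B)(Eh)$.

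Neugebauer's theorem \cite{neugebauer} says that if $(\rho_1^s,\rho_2^s)$ satisfies the two weight Muckenhoupt condition $(A_2)$ for some $s>1$, then there is an $(A_2)$ weight $\rho$ with $\rho_1\lesssim\rho\lesssim\rho_2$. By \eqref{A2} it gives an $(A_2)$ weight $\rho$ on $\T$ with $|\phi|\lesssim\rho\lesssim1/|E|$. Fix any such weight, and let $O$ be the outer function with $|O|=\rho$. Then
\[
\phi':=\phi/O\in H^\infty,\qquad E':=OE\in L^\infty,
\]
and $O^{\pm1}\in H^s$ for some $s>1$, by the reverse H\"older inequality. Since $P_+$ is bounded on $L^2(\rho)$, the proof of \eqref{A2} also gives $\langle\rho\rangle_w\langle1/\rho\rangle_w\lesssim1$. As $|O(w)|^{\pm1}\leq\langle\rho^{\pm1}\rangle_w$, we get
\begin{equation}\label{O}
\langle|\phi|\rangle_w\lesssim|O(w)|,\qquad\langle|E|\rangle_w\lesssim|O(w)|^{-1}.
\end{equation}

We want to replace $(E,\phi)$ by the bounded functions $(E',\phi')$. The difficulty is that the map $h\mapsto OP_+(Eh)$ need not take values in $H^2$. The next lemma says that it does so modulo $\alpha A$.

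\begin{lemma}\label{division}
Let $h\in L^2$, and let $q$ be either $OP_+(Eh)$ or $P_+(\phi h)/O$. There are $k\in H^2$, $\eta\in N^+$ and $v\in L^2$ such that
\[
q=k+\alpha A\eta,\qquad|\eta|\lesssim|q|+|v|,\qquad\|k\|+\|v\|\lesssim\|h\|,
\]
with constants independent of $h$.
\end{lemma}

\begin{proof}
We treat $q=Of$, where $f=P_+(Eh)$. For the other case, exchange $(\phi,E,O)$ with $(E,\phi,1/O)$. Put $g=\alpha A\in H^\infty$, $\delta=\operatorname{ess\,inf}_\T|A|^2$, and $\Omega=\{w\in\D\mid|g(w)|<\delta/2\}$.

\emph{Step 1: the weights on $\Omega$.} On $\T$ we have $g=|A|^2+A\phi E$. So $\langle|\phi E|\rangle_w\gtrsim1$ for $w\in\Omega$. Since $\phi E$ is bounded, $\langle|\phi|\rangle_w\langle|E|\rangle_w\geq\langle|\phi E|^{1/2}\rangle_w^2\gtrsim1$ there. Together with \eqref{A2} and \eqref{O}, this gives
\[
\langle|\phi|\rangle_w\asymp\langle|\phi|^2\rangle_w^{1/2}\asymp|O(w)|,\qquad
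\langle|E|\rangle_w\asymp\langle|E|^2\rangle_w^{1/2}\asymp|O(w)|^{-1}\qquad(w\in\Omega).
\]
By the Cauchy--Schwarz inequality there is $\epsilon>0$ such that
\begin{equation}\label{major}
\langle|\phi|1_V\rangle_w\gtrsim|O(w)|,\quad\langle|E|1_V\rangle_w\gtrsim|O(w)|^{-1}\quad\text{if }w\in\Omega\text{ and }\omega_w(V)\geq1-\epsilon.
\end{equation}

\emph{Step 2: a harmonic majorant for $|q|$ on $\Omega$.} Let $w\in\Omega$. The weak type inequality, moved to $w$ by a M\"obius map, reads $\omega_w\{|f-f(w)|>t\}\lesssim\langle|Eh|\rangle_w/t$. So there is a set $V$ with $\omega_w(V)\geq1-\epsilon$ on which $|f(w)|\lesssim|f|+\langle|Eh|\rangle_w$. Integrate this over $V$ against $|\phi|\,d\omega_w$. By \eqref{major},
\[
|q(w)|\lesssim\langle|\phi f|\rangle_w+|O(w)|\langle|Eh|\rangle_w.
\]

Let $h^*$ be the centered maximal function of $h/E$ with respect to the measure with density $|E|^2$. The maximal theorem gives $\|Eh^*\|\lesssim\|h\|$. Take for $V$ the arc centered at $w/|w|$ with $\omega_w(V)=1-\epsilon$ (any arc of this measure if $w=0$). Its length is $\lesssim1-|w|$. So for $\zeta\in V$ the Poisson kernel at $w$ is comparable to that at $|w|\zeta$, which is a decreasing function of the distance to $\zeta$. Hence $\langle|Eh|\rangle_w\lesssim\langle|E|^2\rangle_w\,h^*(\zeta)$ for $\zeta\in V$. Integrating over $V$ against $|E|\,d\omega_w$ and using \eqref{major}, we get $|O(w)|\langle|Eh|\rangle_w\lesssim\langle|E|h^*\rangle_w$. Altogether,
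\begin{equation}\label{majorant}
|q(w)|\lesssim\langle\ell\rangle_w\quad(w\in\Omega),\qquad\text{where }\ell=|\phi f|+|E|h^*,\quad\|\ell\|\lesssim\|h\|.
\end{equation}

\emph{Step 3: division by $g$.} We argue as in the proof of the corona theorem. Carleson's construction \cite[Theorem VIII.5.1]{garnett} provides $\delta'>0$ and a smooth $\Psi\colon\D\to[0,1]$ such that $\Psi=1$ where $|g|\geq\delta/4$, $\Psi=0$ where $|g|<\delta'$, and $|\overline\partial\Psi|\,dx\,dy$ is a Carleson measure. The function $\gamma=\Psi/g$, taken to be $0$ where $g=0$, is smooth and bounded. Let $\gamma_*\in L^\infty(\T)$ be a weak* limit of $\gamma(\tau_nz)$, where $\tau_n\uparrow1$.

Let $Q$ be outer with $|Q|=1/(1+|q|)$, so that $Qq\in H^\infty$. For a polynomial $k_0$, apply Stokes' formula on the discs $|w|<\tau_n$, and then \eqref{majorant} and Carleson's embedding theorem. This gives
\[
\Big|\int zQk_0\,q\gamma_*\Big|\lesssim\iint_\Omega|(Qk_0)(w)|\,\langle\ell\rangle_w\,|\overline\partial\Psi(w)|\,dx\,dy\lesssim\|Qk_0\|\|h\|.
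\]
So there is $v\in L^2$, with $\|v\|\lesssim\|h\|$, such that $\int zQk_0(q\gamma_*-v)=0$ for all $k_0$. This means that $Q(q\gamma_*-v)\in H^2$. Hence $\eta:=q\gamma_*-v\in N^+$.

Finally, put $k=q-g\eta=(1-g\gamma_*)q+gv\in N^+$. We have $g\gamma_*=1$ a.e.\ on the part of $\T$ where $|g|>\delta/4$. At almost every other point of $\T$ the radius eventually lies in $\Omega$, so $|q|\lesssim\ell$ there by \eqref{majorant}. Thus $\|k\|\lesssim\|h\|$.
\end{proof}

Let $\Theta=(\phi',\alpha)^t$. Since $\alpha-\phi'E'=b$, the length of $\Theta$ is bounded above and below on $\T$. So
\[
\cK_+=(H^2\oplus H^2)/\Theta H^2,\qquad\cK_-=H^2_-/bH^2_-
\]
are Hilbert spaces. They embed in $(N^+\oplus N^+)/\Theta N^+$ and $N^-/bN^-$ respectively, where $N^-=\overline{zN^+}$. Let $Z_+$ be multiplication by $z$ on $\cK_+$, and let $Z_-$ be multiplication by $\overline z$ on $\cK_-$. Both are contractions, and $Z_-$ is invertible because $A(0)=1$.

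\begin{theorem}\label{model}
$T$ is similar to $Z_+\oplus Z_-^{-1}$.
\end{theorem}

\begin{proof}
For $h\in H^2$ consider the classes
\[
\Lambda_+h=\bigl[(h,OP_+(Eh))^t\bigr]\in(N^+\oplus N^+)/\Theta N^+,\qquad\Lambda_-h=\bigl[\overline OP_-(Eh)\bigr]\in N^-/bN^-.
\]
In the notation of Lemma \ref{division}, $\Lambda_+h$ is represented by $(h-\phi'A\eta,k)^t$. Here $\|\phi'\eta\|\lesssim\|\phi P_+(Eh)\|+\|v\|\lesssim\|h\|$. So $\Lambda_+$ is a bounded map into $\cK_+$. Since $P_-f=\overline{zP_+(\overline{zf})}$, the complex conjugate of the lemma shows that $\Lambda_-$ is a bounded map into $\cK_-$. By \eqref{shift},
\[
P_+(ETh)=zP_+(Eh)+\langle h,r\rangle\alpha,\qquad P_-(ETh)=zP_-(Eh)-\langle h,r\rangle b.
\]
Hence $\Lambda_+T=Z_+\Lambda_+$ and $Z_-\Lambda_-T=\Lambda_-$. It remains to show that $\Lambda=(\Lambda_+,\Lambda_-)$ is bijective.

Suppose that $\Lambda h=0$. From $\Lambda_+h=0$ we get $h=\phi\eta$ and $P_+(Eh)=\alpha\eta$ for some $\eta\in N^+$. Then $P_-(Eh)=-b\eta$. So $\Lambda_-h=0$ gives $\eta\in N^-$. Also, the set $\{|\eta|>t\}$ has measure $o(1/t)$, since this is true of $P_-f$ for every $f\in L^1$. By Aleksandrov's theorem \cite{aleksandrov}, any $\eta_0\in N^+$ with this property satisfies $\eta_0(0)=\lim_{t\to\infty}\int_{\{|\eta_0|\leq t\}}\eta_0$. If $\eta\neq0$, write $\eta=z^j\eta_0$ with $\eta_0(0)\neq0$. Applying the formula to $\eta_0$ and to $\overline{\eta_0}\in zN^+$ gives a contradiction. So $h=0$.

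For surjectivity, let $x,y_+\in H^2$ and $y_-\in H^2_-$ be trigonometric polynomials. Put
\[
f=\frac1b\Big(Ex-\frac{y_+}O-\frac{y_-}{\overline O}\Big),\qquad h=x+\phi P_+f.
\]
Then $f\in L^s$ for some $s>1$. We claim that
\begin{equation}\label{inverse}
\|h\|\lesssim\|x\|+\|y_+\|+\|y_-\|.
\end{equation}
Granting this, $h\in H^2$ and
\[
Eh=(y_+/O+\alpha P_+f)+(y_-/\overline O+bP_-f),
\]
with summands in $H^1$ and $\overline{zH^1}$. So $\Lambda_+h=[(x,y_+)^t]$ and $\Lambda_-h=[y_-]$. By \eqref{inverse} and density, $\Lambda$ is onto.

In \eqref{inverse}, the contribution of $x$ is bounded because $E\in\cL$. Since $\phi y_+/(Ob)=\phi'y_+/b$, it remains to bound $\phi P_-(y_+/(Ob))$ and $\phi P_+(y_-/(\overline Ob))$. We test them against $zh_0$, where $h_0\in L^2$ and $\phi h_0$ is bounded.

By Lemma \ref{division}, $P_+(\phi h_0)/O=k+\alpha A\eta$ with $\|k\|+\|E'\eta\|\lesssim\|h_0\|$. Also $\eta\in H^1$, because $P_+(\phi h_0)/O\in L^1$. Using $\alpha=b+\phi'E'$ and $\int zy_+A\eta=0$, we get
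\[
\int zh_0\phi\,P_-\Big(\frac{y_+}{Ob}\Big)=\int\frac{zy_+}b(k+\alpha A\eta)=\int\frac{zy_+}b(k+A\phi'E'\eta).
\]
Its modulus is $\lesssim\|y_+\|\|h_0\|$. In the same way, the conjugate of the lemma gives $P_-(\phi h_0)/\overline O=\overline{zk}+b\,\overline{z\alpha\eta}$, with new functions $k$ and $\eta$ such that $\|k\|\lesssim\|h_0\|$ and $\eta\in H^1$. Since $\int y_-\overline{\alpha\eta}=0$,
\[
\int zh_0\phi\,P_+\Big(\frac{y_-}{\overline Ob}\Big)=\int\frac{y_-\overline k}b.
\]
Its modulus is $\lesssim\|y_-\|\|h_0\|$. This proves \eqref{inverse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii) $\Rightarrow$ (i)]
In the notation above, $E'$ is a symbol of some $r'\in H^2$. As $E'\phi'=E\phi$, the pair $(r',\phi')$ has the same $b$ and $\alpha$ as $(r,\phi)$, and it is regular. Theorem \ref{model} applies to it with $\rho=1$ and yields the same model. So the operators of the two pairs are similar. By the implication (i) $\Rightarrow$ (ii) and Lemma \ref{boundedideal}, the ideal $\cJ$ of $(r,\phi)$ is generated by the two entries of $\Theta$.

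Now assume (ii). Since $\cJ_1=\cJ_2$, there are $x,y\in M_2(H^\infty)$ with $x\Theta_1=\Theta_2$ and $y\Theta_2=\Theta_1$. The invertible matrix $x+s(1-yx)$ given by \eqref{treil} also maps $\Theta_1$ to $\Theta_2$. So it induces a similarity between the two operators $Z_+$. Since $A_1/A_2$ is a unit, the two operators $Z_-$ are equal. Theorem \ref{model} gives (i).
\end{proof}

The model also explains the boundedness condition in Theorem \ref{main}.

\begin{corollary}
Let $(r,\phi)$ be a pair for which $A$ is a unit. Then the following are equivalent: the pair is regular; $T$ is similar to a contraction; $T$ is power bounded.
\end{corollary}

\begin{proof}
If the pair is regular, then $\cK_-=0$ and Theorem \ref{model} applies. Suppose that $T$ is power bounded, and let $h$ be a polynomial. We have $\overline z^nT^nh=h+\phi\sum_{j<n}\langle T^jh,r\rangle\overline z^{j+1}$. Since $\langle(\lambda-T)^{-1}h,r\rangle=\langle R_\lambda h,r\rangle/b(\lambda)$, the sums converge in $L^2$ to $P_-(Fh)/b$. Fatou's lemma gives $\|Wh/b\|\lesssim\|h\|$. So $W$ is bounded.
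\end{proof}

\section{Smooth perturbations}

Let $(r,\phi)$ be a pair with $r\in C^\infty(\T)$. Since
\begin{equation}\label{coefficients}
|\widehat A(n+1)|=|\langle U^nr,\phi\rangle|\leq\|\phi\|\|U^nr\|,
\end{equation}
the function $A$ is smooth on $\overline\D$. Suppose that it has no zero of infinite order. By Taylor's formula it then has finitely many zeros in $\overline\D$. Let $p=\prod_{|w|=1}(z-w)^{\ord_wA}$. The functions $A/p$ and $\beta=b/p$ are continuous and zero free on $\T$. For $w\in\D$ put $n(w)=\min(\ord_w\phi,\ord_wa)$.

\begin{lemma}\label{samephi}
We have $n(w)=0$ for all but finitely many $w$. Moreover, if $\phi_1=\phi_2$ in Theorem \ref{smooth}, then (a) and (b) imply that $U_1$ and $U_2$ are similar.
\end{lemma}

\begin{proof}
Subtracting a Hermite interpolation polynomial from $F$, we find a symbol of $r$ of the form $pG$ with $G\in C^\infty(\T)$. For $N\geq0$ and $h\in H^2$,
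\[
\|P_-(z^NGh)\|_\infty\leq\delta_N\|h\|,\qquad\text{where }\delta_N=\sum_{j>N}\sqrt j\,|\widehat G(-j)|\to0.
\]
By Proposition \ref{nehari} and \eqref{sup}, there is $G_N\in\cL\cap(z^NG+H^2)$ with $\|\phi G_N\|_\infty\leq\delta_N\|\phi\|$. Use the symbol $E=pG_0$ of $r$, and let $\cI=(\alpha/p)H^\infty+\cM$. Since $\alpha/p=\beta+\phi G_0$ and $z^NG_0-G_N\in\cL\cap H^2$, the ideal $\cI$ contains $z^N\beta+\phi G_N$.

For $N$ large, the Poisson integral of this last function is bounded away from zero near $\T$. So it is a unit times a finite Blaschke product. Hence $\cI$ is generated by the finite Blaschke product formed with its common zeros. Since $\phi\kappa_0\in\cM\subseteq\phi H^2$ and $\alpha\in a+\phi H^2$, the common zero at $w$ has order $n(w)$. This proves the first assertion.

For the second, (a) implies that $A_1/A_2$ is a unit, and (b) implies that $\cI_1=\cI_2$. Apply Corollary \ref{criterion} with $E_0=0$.
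\end{proof}

Let $\chi$ be the monic polynomial with a root of order $n(w)$ at each $w\in\D$, and a root of order $\ord_wA$ at $1/\overline w$ for $0<|w|\leq1$. Conditions (a) and (b) together say that $\chi_1=\chi_2$. Let $d=\deg\chi$. Choose $w_0\in\D$ with $\phi(w_0)\neq0$, and put $\Pi=(z-w_0)^d$.

\begin{lemma}\label{normalform}
Without changing $\chi$ or the similarity class of $T$, we can replace $r$ by a rational function for which $b=\chi/\Pi$ and $\Pi F$ is a polynomial. After this replacement, $T=S$ on $\Pi H^2$, the vectors $\phi,T\phi,\dots,T^{d-1}\phi$ form a basis of $H^2$ modulo $\Pi H^2$, and $\chi(T)\phi=\Pi\phi$.
\end{lemma}

\begin{proof}
Let $\tilde b=\chi/\Pi$, and let $\tilde F$ be the principal part of $-\tilde b/\phi$ at $w_0$. Then $\tilde F=\overline{z\tilde r}$ with $\tilde r\in H^2$ rational. We have $\tilde b+\tilde F\phi\in H^2$ and $\tilde b-1\in H^2_-$. So $\tilde b$ and $\tilde b+\tilde F\phi$ are the functions $b$ and $a$ of the pair $(\tilde r,\phi)$. This pair therefore has the same polynomial $\chi$, and Lemma \ref{samephi} allows us to replace $r$ by $\tilde r$.

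Since $\Pi F$ is now a polynomial, $r\perp\Pi H^2$. So $T=S$ on $\Pi H^2$. We have $(\lambda-T)R_\lambda\phi=b(\lambda)\phi$. For a polynomial $q$, Cauchy's formula on a large circle then shows that $q(T)\phi$ is $\phi$ times the polynomial part of $q/b$. Hence $\chi(T)\phi=\Pi\phi$, and the vectors $T^j\phi$, $j<d$, have the same span as the vectors $z^j\phi$, $j<d$. The latter form a basis modulo $\Pi H^2$ because $\phi(w_0)\neq0$.
\end{proof}

For rational $r$ we can use the following formulas of Robert \cite[Proposition 4.2]{robert2}, valid for $|w|\leq1$ and $|w|<1$ respectively:
\begin{equation}\label{robert}
\dim\ker(1-wT^*)^k=\min(k,\ord_wA),\qquad\dim\ker(T-w)^k=\min(k,n(w)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{smooth}]
Apply Lemma \ref{normalform} to both pairs, with the same $w_0$. By \eqref{robert}, similarity implies $\chi_1=\chi_2$. So we may assume that $\chi_1=\chi_2=\chi$ and $b_1=b_2=b$. We must show that similarity is then equivalent to (c).

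Assume (c). Both $\phi_1$ and $\phi_2$ vanish at the roots of $\chi$ in $\D$ to at least the same order as $\chi$. Hence $\phi_2-u\phi_1=\chi k$ with $k\in H^2$. The vector $e=\phi_2-\Pi k$ satisfies $\chi(T_2)e=u\Pi\phi_1$. Define $X$ by
\[
X(\Pi h)=u\Pi h\quad(h\in H^2),\qquad XT_1^j\phi_1=T_2^je\quad(0\leq j<d).
\]
By Lemma \ref{normalform}, $X$ is invertible and $XT_1=T_2X$.

Conversely, let $X$ be invertible with $XT_1=T_2X$. In Proposition \ref{structure}, $m=\mu$ is a unit. The functions $\Pi\nu$ and $\Pi P_-(E_1h_0)$ are polynomials. Let $\lambda$ tend radially to a root $\zeta$ of $p$. Then $b(\lambda)=O(|\lambda|-1)$, so by \eqref{small} the last term of the second identity in \eqref{nu} tends to $0$. Hence $\nu(\zeta)\neq0$. Now $m\phi_1=W_2\psi=b\psi+\nu\phi_2$, so
\[
\Pi m\phi_1-(\Pi\nu)\phi_2=\chi\psi\in pH^2.
\]
The polynomials $\Pi$ and $\Pi\nu$ have no root in common with $p$. By Hermite interpolation, each is congruent modulo $pH^\infty$ to the exponential of a polynomial, which is a unit. This gives (c).
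\end{proof}

\section{Examples}

We first find the rate of decay up to which the criterion of \cite{robert2} stays valid. The threshold comes from quasianalyticity, as in Carleson's work on sets of uniqueness \cite{carleson} and Pavlov's work on Schr\"odinger operators \cite{pavlov}.

\begin{proposition}\label{gevrey}
If $\widehat r(n)=O(e^{-c\sqrt n})$ for some $c>0$, then $A$ has no zero of infinite order, whatever $\phi$ is. For each $0<\gamma<1/2$ there are pairs $(r_1,1)$ and $(r_2,1)$, with $\widehat{r_i}(n)=O(e^{-cn^\gamma})$ for some $c>0$, that satisfy (a), (b) and (c) although $U_1$ and $U_2$ are not similar.
\end{proposition}

\begin{proof}
In the first case \eqref{coefficients} gives $\|A^{(k)}\|_\infty\leq C^{k+1}k!^2$. If $\zeta\in\T$ were a zero of infinite order, Taylor's formula would give
\[
|A(z)|\leq\inf_kC^{k+1}k!\,|z-\zeta|^k\lesssim e^{-c'/|z-\zeta|}.
\]
This contradicts the integrability of $\log|A|$ on $\T$.

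For the second assertion, put $\sigma=\gamma/(1-\gamma)<1$ and $f=\exp(1-(1-z)^{-\sigma})$. Cauchy's estimates, on discs whose radius is a small multiple of $|1-z|$, give $\|f^{(k)}\|_\infty\leq C^{k+1}k!^{1/\gamma}$. Hence $\widehat f(n)=O(e^{-cn^\gamma})$, and the same holds for $f^2$. Take $r_1=(1-f)/z$ and $r_2=(1-f^2)/z$. Then $A_1=f$ and $A_2=f^2$ vanish only at $1$, both to infinite order. So (a) holds, while (b) and (c) are trivial because $\phi_1=\phi_2=1$. But $A_2/A_1$ is not a unit, so Theorem \ref{holder} rules out similarity.
\end{proof}

\begin{example}
Condition (c) cannot be omitted. Let $r_1=r_2=1$, $\phi_1=1$ and $\phi_2=1-z$. Then $A_1=A_2=1-z$, and (a) and (b) hold. Condition (c) fails, because no unit lies in $(1-z)H^2$.
\end{example}

\begin{example}
The ideals in Theorem \ref{main} cannot be replaced by orders of zeros. Let $\phi$ be a Blaschke product whose zeros accumulate at $1$, and define $r\in H^\infty$ by $F=-P_-(z\overline\phi)$. Then $A=1$ and $a\in1-z+\phi H^\infty$. So the orders in (a) and (b) all vanish, as they do for $r=0$. But $\cJ=(1-z)H^\infty+\phi H^\infty$ is a proper ideal, so $U+r\otimes\phi$ is not similar to $U$.
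\end{example}

The last two examples show that neither implication of Theorem \ref{main} holds for all admissible pairs, even when $\phi_1=\phi_2$.

\begin{example}\label{notnecessary}
Let $\phi=1$, $0<\gamma<1/2$, and $r=(1-(1-z)^\gamma)/z$. Then $A=(1-z)^\gamma$ is not a unit, and yet $T$ is similar to $S$. Indeed, $W$ is the Toeplitz operator $h\mapsto P_+(\overline Ah)$, which is injective. The Toeplitz operator $Yh=P_+(Ah/\overline A)$ is invertible, because $\operatorname{Re}(A/\overline A)\geq\cos\pi\gamma>0$. Since $WY$ is multiplication by $A$, \eqref{W} gives $WTY=SWY=WYS$. So $TY=YS$. In particular, the number $1/2$ in Theorem \ref{holder} cannot be lowered.
\end{example}

\begin{example}\label{notsufficient}
Fix $n\geq2$, and take $\epsilon>0$ so small that $u=(1+\epsilon(1-z)^{n-1/2})/(1+\epsilon)$ is a unit. Put
\[
\phi=(1-z)^n,\qquad r_1=(-z)^{n-1},\qquad r_2=ur_1\in C^{n-1}(\T).
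\]
Then $F_1\phi=-(1-\overline z)^n$ and $F_2\phi=-(1-\overline z)^n\overline u$. So $A_1=(1-z)^n$, $A_2=uA_1$, and $a_1=a_2=0$. Thus $\cJ_1=\cJ_2=\cM$, and condition (ii) of Theorem \ref{main} holds.

Suppose that $U_1$ and $U_2$ are similar. By \eqref{robert}, $V_j=\ker(1-U_2)^j$ has dimension $j$ for $j\leq n$. The operator $D=1-U$ is injective, and $1-U_2=D-r_2\otimes\phi$. Hence $r_2\in DV_1$, and $V_j=(1-U_2)V_{j+1}\subseteq DV_{j+1}$ for $j<n$. So $r_2\in D^nH^2$. As $zDh=(z-1)h+h(0)$, we get $z^nr_2\in(1-z)^nH^2+\C[z]$. This would force $(1-z)^{-1/2}\in H^2$, which is false.
\end{example}

\end{document}
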